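\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\lpon}{\mathsf{LP}_{\mathrm{on}}}
\newcommand{\round}{\textsc{Round}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Example}[Theorem]{Example}

\title{Philosopher Inequalities for Dynamic Assortment and Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic assortment and pricing, a seller with limited inventory shows each arriving customer a set of priced products, and the customer chooses among them. Sold units may come back after a random time. Rusmevichientong, Sumida, and Topaloglu (Management Science 2020) gave a $0.5$-approximation to the optimal online policy. For arbitrary inventories and non-stationary demand, this has remained the best ratio known under each of the three standard choice models: multinomial logit, Markov chain, and nested logit.

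We decide for all three whether $0.5$ can be beaten. For the Markov chain model, which contains multinomial logit, we give a polynomial-time $0.51$-approximation. A ratio of $0.5+\Omega(1)$ is possible even when customer types are correlated through a Markov process. For nested logit, no polynomial-time policy beats $0.5$ by a constant unless $\mathsf{NP}=\mathsf{RP}$, even with a single nest and no reuse. The hardness proof builds on the free-deterministic structure that Sun, Tang, and Wang used for submodular allocation, and our rounding resembles their double sampling.
\end{abstract}

\section{Introduction}

We consider a seller who holds a limited stock of $m$ products and serves customers over $T$ periods. The customer in period $t$ has a random type, drawn from a known distribution that may depend on $t$. After seeing the type, the seller decides which of the products on hand to show, and at what prices. The customer then picks at most one of them according to her choice model. The unit she takes is either gone for good or returned after a random usage time. The seller wants to maximize expected revenue. This is a basic model of revenue management, covering both retail and rental markets.

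The optimal online policy solves a dynamic program of exponential size, so one looks for efficient approximations. Rusmevichientong, Sumida, and Topaloglu~\cite{RST20} obtained the ratio $0.5$ for every substitutable choice model whose one-period problem is tractable. Other methods, with or without reuse, arrive at the same number~\cite{GLTW15,MRST20,MSZ21,BM22,FNS24}. Better ratios need further assumptions, such as stationary demand~\cite{MSZ21} or large inventories~\cite{FNS24,ANN26}. There is a common reason. These analyses compare with a fluid relaxation, against which $0.5$ is tight already for one unit and two customers, by the lower bound for the single-item prophet inequality.

That example says nothing about the ratio against the optimal online policy. Guarantees against this benchmark are called \emph{philosopher inequalities}. They exceed $0.5$ for bipartite matching~\cite{PPSW24,BDL22,BDPSW25}, for capacitated allocation~\cite{BKPS24}, and for submodular agents~\cite{STW25b}. In all of these problems the algorithm dictates the allocation, and items never return. To our knowledge, it has been open whether $0.5$ can be beaten when customers choose, even for multinomial logit customers and products that are not reusable.

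\subsection{Our Results}

We answer this question for the multinomial logit (MNL), Markov chain, and nested logit models. The Markov chain model~\cite{BGG16} contains both MNL and bipartite matching, and for it the answer is positive.

\begin{Theorem*}[Informal Theorem~\ref{thm:main}]
Under the Markov chain choice model, dynamic assortment and pricing with reusable products has a polynomial-time $0.51$-approximation against the optimal online policy.
\end{Theorem*}

Inventories are arbitrary. Prices, choice parameters and usage distributions may all depend on the period and the type. The ratio $0.5$ is also known when the types themselves form a Markov process and products are not reusable~\cite{Jia23}. We pass it in that setting too, and allow reuse.

\begin{Theorem*}[Informal Theorem~\ref{thm:corr}]
Under the Markov chain choice model, there is a polynomial-time $0.5+\Omega(1)$ approximation even when the sequence of customer types is a Markov process.
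\end{Theorem*}

For nested logit, the one-period assortment problem is solvable in polynomial time~\cite{DGT14}, so the guarantee of~\cite{RST20} applies. We prove that it is optimal.

\begin{Theorem*}[Informal Theorem~\ref{thm:hard}]
Under the nested logit model, no polynomial-time policy is a $0.5+\Omega(1)$ approximation against the optimal online policy, unless $\mathsf{NP}=\mathsf{RP}$.
\end{Theorem*}

Thus a tractable one-period problem is enough to reach $0.5$, but not to go beyond it. We do not claim that the constants in the positive results are tight.

\subsection{Our Techniques}

Our rounding resembles the half-double sampling algorithm of Sun, Tang, and Wang~\cite{STW25b}. They show that the standard rounding is stuck at $0.5$ because of \emph{late} requests, those made after the LP has nearly used up an item. The online constraint of their LP spreads such requests thinly over many items. One can therefore sample them twice, provided that only a random half of the items takes part. Their proof relies on submodularity, which the optimal assortment revenue lacks even for MNL. It also relies on the doubly sampled requests having tiny total mass, whereas a reusable unit can be late for almost the whole horizon. We also oversample late requests, but need neither ingredient.

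\paragraph{One load per product.} The purchase probabilities that can be induced in a Markov chain customer form a packing polytope~\cite{FT17}. It has one constraint for each product, whose left-hand side we call the \emph{load}. A violated constraint can be repaired by withdrawing that product alone. We impose the online constraint on the contribution of each unit to each load, so a late unit contributes little to all of them.

\paragraph{Oversampling on a random half.} We run the LP solution at a $0.512$ fraction of its rate, which leaves a late unit idle about half of the time. An idle late unit must then be sold with a probability \emph{larger} than the LP prescribes. A single sample from the LP cannot do this. It is nevertheless feasible with high probability, because the other half of the late units is absent from the loads.

\paragraph{Decoupling the units.} The random half in~\cite{STW25b} comes from independent coins. Ours is the set of idle units, and reuse can make these positively correlated. Using artificial discards as in~\cite{BDL22}, we make each unit a Markov chain on its own. We then show that, over any horizon, the remaining dependence costs only a factor of two in the exponent of Chernoff bounds.

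\paragraph{Free-deterministic hard instances.} Our reduction follows the pattern of hard instances identified in~\cite{STW25a,STW25b}. Half of the revenue comes from customers who almost surely buy. The other half comes from later, ``free'' customers, who almost never buy but pay a great deal. We show that a free nested logit customer behaves like the XOS agent in the integrality gap example of~\cite{STW25b}, and we use such customers to encode Label Cover.

\paragraph{Roadmap.} Section~\ref{sec:prelim} sets up the model and the LP. Section~\ref{sec:main} gives the $0.51$-approximation, apart from the decoupling lemma, which is proved in Section~\ref{sec:decouple}. Section~\ref{sec:corr} treats correlated types, and Section~\ref{sec:hard} proves the hardness result.

\subsection{Further Related Works}

\paragraph{Choice-Based Revenue Management.} Feldman and Topaloglu~\cite{FT17} gave compact linear programs for Markov chain choice, and Dong, Simsek, and Topaloglu~\cite{DST19} added prices to the model. Zhang and Adelman~\cite{ZA09} derived time-indexed relaxations that tighten the fluid bound. Recently, Aminian, Niazadeh, and Nuti~\cite{ANN26} applied stationary contention resolution to reusable products, and Fadin and Topaloglu~\cite{FT26} studied how to remove randomization from assortment policies.

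\paragraph{Online Optimum Benchmark.} The online constraint for matching is due to~\cite{TT22,PPSW24}. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW24} also introduced the use of a second sample together with a bound on positive correlation, an approach developed further in~\cite{BKPS24}. Much better constants than ours are known for matching without reuse, such as $0.678$ in~\cite{BDPSW25}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Customers and Choice Models}

The seller owns a set $E$ of \emph{units}, each a copy of one of $m$ products. No more than $T$ copies of a product are ever needed, so we may list the units individually. In period $t\in[T]$ the customer has type $k\in[K]$ with probability $p_{t,k}$, and the seller observes it. Types of probability zero are ignored. Outside Section~\ref{sec:corr}, types are independent across periods.

Each pair $(t,k)$ has its own finite set $O_{t,k}$ of \emph{options}, one for each way of selling a unit, for instance at a particular price. An option $o$ specifies a unit $e(o)$ of a product $i(o)$, an expected revenue $r_o\ge0$, and the distribution of a duration $D_o\in[T]$. An \emph{offer} is a set of options, at most one per product, whose units are on hand. If the customer buys $o$, the seller earns $r_o$ and the unit returns at the start of period $t+D_o$. Durations are drawn independently, and $D_o=T$ models a permanent sale. We write $p_o=p_{t,k}$ for $o\in O_{t,k}$, and
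\[
O_{t,k}(e):=\{o\in O_{t,k}:e(o)=e\},\qquad O_t(e):=\textstyle\bigcup_k O_{t,k}(e).
\]
The parameters of the following choice models may depend on $(t,k)$.
\begin{itemize}
\item \emph{Markov chain}~\cite{BGG16,DST19}. The customer starts at product $i$ with probability $\lambda_i$. Whenever she visits a product at which an option $o$ is offered, she buys it with probability $\theta_o\in(0,1]$. If she does not buy at $i$, she moves to $j$ with probability $P_{ij}$, and leaves with the remaining probability. The matrix $P$ has spectral radius below $1$. Pure assortment problems have $\theta_o=1$.
\item \emph{MNL.} From offer $S$ she buys $o$ with probability $v_o/(1+\sum_{o'\in S}v_{o'})$. This is the Markov chain model with $\lambda_i=P_{ji}=\bar v_i/(1+\sum_l\bar v_l)$ and $\theta_o=v_o/\bar v_{i(o)}$, where $\bar v_i$ is the largest weight of an option of product $i$.
\item \emph{Nested logit.} We need only the case of one nest and one option per product. There are weights $v_i\ge0$, a no-purchase weight $v_0>0$, and a parameter $\gamma\in(0,1]$. If $V=\sum_{j\in S}v_j>0$, she buys $i\in S$ with probability $\frac{V^\gamma}{v_0+V^\gamma}\cdot\frac{v_i}{V}$.
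\end{itemize}

\subsection{Sales Vectors and Loads}

Fix a Markov chain type. The \emph{sales vector} of a possibly random offer lists the probability that each option is bought. Let $G=(I-P)^{-1}$ and $\nu=\lambda G$, so that $\nu_i$ is the expected number of visits to $i$ when nothing is offered. Products with $\nu_i=0$ are deleted for this type. Define
\[
L_{i,o}~:=~\frac{(G-I)_{i(o),i}+\one[i(o)=i]/\theta_o}{\nu_i}~\ge~0 .
\]
The \emph{load} of a vector $s$ on product $i$ is $(Ls)_i=\sum_oL_{i,o}s_o$. Since $\nu_i\le G_{ii}$, we have $L_{i(o),o}\ge1$. The next lemma restates the flow description of~\cite{FT17,DST19} in the form we need. Its proof is in Appendix~\ref{app:prelim}.

\begin{Lemma}
\label{lma:sales}
\begin{enumerate}
\item[(a)] Every sales vector $s$ satisfies $(Ls)_i\le1$ for all products $i$.
\item[(b)] Let $s\ge0$ satisfy $(Ls)_{i(o)}\le1$ for every option $o$ with $s_o>0$. Then we can compute in polynomial time a random offer that has sales vector $s$ and uses only options with $s_o>0$.
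\end{enumerate}
\end{Lemma}

\subsection{Online LP}

The variable $x_o$ stands for the probability that $o$ is sold, given that its type arrives. The variable $y_{t,e}$ stands for the probability that $e$ is in use at the start of period $t$.
\begin{align}
\text{maximize}\quad&\sum_o p_o\,r_o\,x_o \tag{$\lpon$}\\
\text{s.t.}\qquad\forall t,e,\quad& y_{t,e}=\sum_{\tau<t}\sum_{o\in O_\tau(e)}p_o\,x_o\,\pr[D_o>t-\tau]~\le~1 \label{eq:usage}\\
\forall t,k,i,\quad&\sum_{o\in O_{t,k}}L_{i,o}\,x_o~\le~1 \label{eq:load}\\
\forall t,k,i,e,\quad&\sum_{o\in O_{t,k}(e)}L_{i,o}\,x_o~\le~1-y_{t,e} \label{eq:online}\\
\forall o,\quad& x_o\ge0.\notag
\end{align}
We call \eqref{eq:online} the online constraint. It applies to every unit $e$, whether or not $e$ is a copy of $i$.

\begin{Observation}
\label{obs:relax}
The value of $\lpon$ is at least the expected revenue of every online policy.
\end{Observation}
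\begin{proof}
Give $x$ and $y$ their intended meaning under the policy. The objective is then its revenue. Unit $e$ is in use at $t$ exactly when one of its earlier rentals covers $t$. These events are disjoint, which gives \eqref{eq:usage}. Now condition on the history before $t$ and on type $k$. By Lemma~\ref{lma:sales}(a), the offer puts load at most $1$ on $i$, and averaging gives \eqref{eq:load}. The part of this load due to $e$ is at most $1$ if $e$ is on hand, and is $0$ otherwise. Given the type, $e$ is on hand with probability $1-y_{t,e}$, which gives \eqref{eq:online}.
\end{proof}

The LP has polynomial size. From now on $(x,y)$ is an optimal solution and $\lp(x)$ is its value. Taking $i$ in \eqref{eq:online} to be the product of $e$ gives
\begin{equation}
\sum_{o\in O_{t,k}(e)}x_o~\le~1-y_{t,e}. \label{eq:mass}
\end{equation}

\section{Markov Chain Philosopher Inequality}
\label{sec:main}

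This section proves our main positive result.

\begin{Theorem}
\label{thm:main}
Under the Markov chain choice model, there is a polynomial-time online policy that sells every option $o$ with probability at least $0.51\,p_o x_o$. In particular, its expected revenue is at least $0.51\cdot\lp(x)$.
\end{Theorem}

\subsection{Rounding Algorithm and the Baseline}

Our policies are instances of Algorithm~\ref{alg:round}. Its input is a vector of \emph{targets} $q\ge0$, where $q_o$ is the probability with which we would like to sell $o$ when its type arrives and its unit is idle. The targets are \emph{admissible} if $\sum_{o\in O_t(e)}p_oq_o\le1$ for all $t$ and $e$. The algorithm withdraws every overloaded product. To make up for the lost sales, it sometimes \emph{holds} a unit, that is, treats it as rented although it is not. A unit is \emph{idle} if it is neither rented nor held.

\begin{algorithm}[tbh]
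\caption{$\round(q)$}
\label{alg:round}
\begin{algorithmic}[1]
\For{$t=1,\ldots,T$}
\State Let $Z_{t,e}=\one[e\text{ is idle}]$ for every unit $e$.
\State For every type $k$ and product $i$, let $\Lambda_{t,k,i}=\sum_{o\in O_{t,k}}L_{i,o}\,q_o\,Z_{t,e(o)}$.
\State For every type $k$ and $o\in O_{t,k}$, let $s_o=q_o\,Z_{t,e(o)}\cdot\one[\Lambda_{t,k,i(o)}\le1]$.
\State Observe the type $k$, and show a random offer with sales vector $(s_o)_{o\in O_{t,k}}$.
\For{each idle unit $e$ that was not sold, independently}
\State Pick at most one $o\in O_t(e)$, each with probability
$\dfrac{p_o(q_o-s_o)}{1-\sum_{o'\in O_t(e)}p_{o'}s_{o'}}$.
\State If $o$ is picked, draw $D_o$ and hold $e$ until the start of period $t+D_o$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The offer exists by Lemma~\ref{lma:sales}(b): if $s_o>0$, then $(Ls)_{i(o)}\le\Lambda_{t,k,i(o)}\le1$. It uses only idle units. The holding probabilities sum to at most $1$ by admissibility, and their denominator vanishes only if $e$ is sold with certainty. Note that they do not depend on the realized type.

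We say that $e$ \emph{departs via $o$} if it is sold or held under option $o$. Let $a_{t,e}:=\pr[Z_{t,e}=1]$.

\begin{Claim}
\label{clm:depart}
Given any history in which $e$ is idle at $t$, it departs via $o\in O_t(e)$ with probability exactly $p_oq_o$. Consequently,
\begin{equation}
a_{t,e}~=~1-\sum_{\tau<t}a_{\tau,e}\sum_{o\in O_\tau(e)}p_o\,q_o\,\pr[D_o>t-\tau]. \label{eq:rec}
\end{equation}
Moreover, every $o\in O_{t,k}(e)$ satisfies
\begin{equation}
\pr[o\text{ is sold}]~\ge~p_o\,q_o\,\big(a_{t,e}-\pr[\Lambda_{t,k,i(o)}>1]\big). \label{eq:sold}
\end{equation}
\end{Claim}
\begin{proof}
Given the history, $e$ is sold under $o$ with probability $p_os_o$ and held under $o$ with probability $p_o(q_o-s_o)$. Summing over the disjoint events that an earlier departure covers $t$ gives \eqref{eq:rec}. Finally, $o$ is sold with probability $p_o\E[s_o]=p_oq_o\pr[Z_{t,e}=1,\ \Lambda_{t,k,i(o)}\le1]$, which gives \eqref{eq:sold}.
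\end{proof}

For a rate $b\in(0,1)$, we use the targets
\begin{equation}
q_o~:=~\frac{b\,x_o}{1-b\,y_{t,e}}\qquad\text{for }o\in O_t(e). \label{eq:target}
\end{equation}
They are admissible by \eqref{eq:mass}. Induction on $t$, using \eqref{eq:usage} and \eqref{eq:rec}, gives
\begin{equation}
a_{t,e}=1-b\,y_{t,e}\qquad\text{and hence}\qquad a_{t,e}\,q_o=b\,x_o. \label{eq:avail}
\end{equation}
For $b=0.5$ we have $q\le x$. No product is ever overloaded, and the revenue is $0.5\cdot\lp(x)$. This baseline is the familiar attenuation argument; see~\cite{Ala14,DSSX21,FNS24}.

\subsection{Motivating Instance and Main Ideas}

For matching, one can follow the LP at its full rate and lose only the correlation gap $1-1/e$~\cite{BDL22}. When customers choose, this loss can be as large as one half.

\begin{Example}
There are two layers of $n$ products, each with one unit. The last customer visits a uniformly random product of the first layer, then one of the second layer, and then leaves. Prices are $1$ in the first layer and $1/\delta$ in the second, and $\theta\equiv1$. Earlier customers give $y=0$ in the first layer and $y=1-\delta$ in the second.
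\end{Example}

The LP can earn $2-\delta$ from this customer, with $x=(1-\delta)/n$ in the first layer and $x=\delta/n$ in the second. At the full rate $b=1$ and for large $n$, about a $\delta$ fraction of the second layer is idle. Reaching that layer is then worth about $1$, so no offer earns much more than $1$. Thus both $b=0.5$ and $b=1$ give about half of her LP value.

Now take $b$ slightly above $0.5$. Nearly half of the second layer is idle. Its targets are slightly larger than $x$, but no load is much larger than $b$, so all targets are met.

In general, \eqref{eq:target} exceeds $x_o$ only if $y_{t,e}>(1-b)/b$, that is, only if $e$ is late. By the online constraint, each late unit has a small share of any load. An overload therefore needs many late units to be idle together, while each is idle only about half of the time. It remains to show that this is unlikely.

\subsection{Bounding Overloads and Proof of Theorem~\ref{thm:main}}

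The first lemma controls the dependence between units.

\begin{Lemma}
\label{lma:decouple}
Run $\round(q)$ with any admissible targets. For every period $t$ and all reals $(c_e)_{e\in E}$,
\[
\E\Big[\exp\Big(\sum_e c_eZ_{t,e}\Big)\Big]~\le~\prod_e\big(1-a_{t,e}+a_{t,e}\exp(2c_e)\big)^{1/2}.
\]
\end{Lemma}

The second is a numerical bound on one factor of this product.

\begin{Lemma}
\label{lma:numeric}
Let $b=0.512$, $\ell\in[0,1]$ and $1-b+b\ell\le a\le1$. Then
\[
1-a+a\exp(300\,b\ell/a)~\le~\exp(287\,\ell).
\]
\end{Lemma}

They are proved in Section~\ref{sec:decouple} and Appendix~\ref{app:numeric}. Together they give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve $\lpon$ and run $\round(q)$ with the targets \eqref{eq:target} for $b=0.512$. This takes polynomial time. Fix $t,k,i$, and let $\ell_e:=\sum_{o\in O_{t,k}(e)}L_{i,o}x_o$. Constraint \eqref{eq:load} gives $\sum_e\ell_e\le1$. Constraint \eqref{eq:online} and equation \eqref{eq:avail} give $a_{t,e}\ge1-b+b\ell_e$. The load is
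\[
\Lambda_{t,k,i}=\sum_e\frac{b\ell_e}{a_{t,e}}\,Z_{t,e}.
\]
Apply Markov's inequality, Lemma~\ref{lma:decouple} with $c_e=150\,b\ell_e/a_{t,e}$, and Lemma~\ref{lma:numeric}:
\[
\pr[\Lambda_{t,k,i}>1]~\le~\exp(-150)\cdot\E[\exp(150\Lambda_{t,k,i})]~\le~\exp\Big(-150+\frac{287}{2}\sum_e\ell_e\Big)~\le~\exp(-6.5).
\]
This is less than $0.0016$. Since every $a_{t,e}\ge0.488$, \eqref{eq:sold} and \eqref{eq:avail} yield
\[
\pr[o\text{ is sold}]~\ge~0.512\Big(1-\frac{0.0016}{0.488}\Big)p_ox_o~\ge~0.51\,p_ox_o.\qedhere
\]
\end{proof}

\section{Decoupling the Units: Proof of Lemma~\ref{lma:decouple}}
\label{sec:decouple}

Within a period, sales of different units exclude each other. This does not give negative correlation later on, because a short rental now can save a unit from a long rental in the next period. We therefore need an inequality that assumes no monotonicity. The one below has the form of Finner's generalized H\"older inequality~\cite{Fin92}.

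\begin{Claim}
\label{clm:exclusive}
Let $(Y_e)$ be $\{0,1\}$-valued random variables with $\sum_eY_e\le1$. For any functions $h_e:\{0,1\}\to\mathbb{R}_{>0}$,
\[
\E\Big[\prod_eh_e(Y_e)\Big]~\le~\prod_e\E\big[h_e(Y_e)^2\big]^{1/2}.
\]
\end{Claim}
\begin{proof}
Scale so that $h_e(0)=1$, and let $\xi_e=\pr[Y_e=1]\,(h_e(1)^2-1)>-1$. Partition the indices into $E_+=\{e:\xi_e\ge0\}$ and $E_-=\{e:\xi_e<0\}$. For either part $F$,
\[
\E\Big[\prod_{e\in F}h_e(Y_e)^2\Big]~=~1+\sum_{e\in F}\xi_e~\le~\prod_{e\in F}(1+\xi_e)~=~\prod_{e\in F}\E\big[h_e(Y_e)^2\big].
\]
The first equality uses $\sum_eY_e\le1$. The inequality holds by induction on $|F|$, since the $\xi_e$ exceed $-1$ and have the same sign. Now apply Cauchy--Schwarz to the product over $E_+$ and the product over $E_-$.
\end{proof}

\paragraph{States.} Let $X_{t,e}$ be the number of periods from $t$ until $e$ is idle, so that $Z_{t,e}=\one[X_{t,e}=0]$. The seller need not know this number. The vector $X_t$ is a Markov chain. By Claim~\ref{clm:depart}, the distribution of $X_{t+1,e}$ given $X_t$ depends only on $X_{t,e}$. We prove by induction on $t$ that, for all positive functions $g_e$,
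\begin{equation}
\E\Big[\prod_eg_e(X_{t,e})\Big]~\le~\prod_e\E\big[g_e(X_{t,e})^2\big]^{1/2}. \label{eq:holder}
\end{equation}
Lemma~\ref{lma:decouple} is the case $g_e(X)=\exp(c_e\one[X=0])$. For $t=1$ the states are deterministic, and \eqref{eq:holder} is an equality.

\paragraph{One period.} Condition on $X_t$, and let $Y_e$ indicate that $e$ is sold in period $t$. Given $Y$, the next states are independent. Indeed, at most one unit is sold, and each other idle unit uses its own coins, whose probabilities depend on $X_t$ only. For the same reason, the distribution of $X_{t+1,e}$ depends on $Y$ only through $Y_e$.

Put $h_e(Y_e):=\E[g_e(X_{t+1,e})\mid X_t,Y_e]$, with the value $1$ on outcomes of probability zero. Claim~\ref{clm:exclusive} and Jensen's inequality give
\[
\E\Big[\prod_eg_e(X_{t+1,e})\,\Big|\,X_t\Big]~=~\E\Big[\prod_eh_e(Y_e)\,\Big|\,X_t\Big]~\le~\prod_e\E\big[g_e(X_{t+1,e})^2\,\big|\,X_t\big]^{1/2}.
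\]

\paragraph{Completing the induction.} The factor for $e$ on the right is a positive function $\tilde g_e$ of $X_{t,e}$ alone. Take expectations and apply \eqref{eq:holder} at time $t$ to the functions $\tilde g_e$. Since $\E[\tilde g_e(X_{t,e})^2]=\E[g_e(X_{t+1,e})^2]$, we obtain \eqref{eq:holder} at time $t+1$. \qed

\section{Philosopher Inequality for Correlated Types}
\label{sec:corr}

We now let the types $k_1,\ldots,k_T$ form a known Markov process that is unaffected by sales, with $p_{t,k}=\pr[k_t=k]$. In $\lpon$, replace $y_{t,e}$ by
\[
y_{t,k,e}~:=~\sum_{\tau<t}\sum_{k'}\pr[k_\tau=k'\mid k_t=k]\sum_{o\in O_{\tau,k'}(e)}x_o\,\pr[D_o>t-\tau]~\le~1 .
\]
Given $k_\tau$, the events of period $\tau$ are independent of $k_t$. So, for the vector $x$ of any policy, $y_{t,k,e}$ is the probability that $e$ is in use given $k_t=k$. Observation~\ref{obs:relax} and inequality \eqref{eq:mass} hold with the same proofs. In this section $(x,y)$ is an optimal solution of the modified LP.

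\begin{Theorem}
\label{thm:corr}
Under the Markov chain choice model with Markov-correlated types, there is a polynomial-time online policy with expected revenue at least $(0.5+10^{-9})\cdot\lp(x)$.
\end{Theorem}

A burst of demand can now deplete many units at once, so the idle set is no longer a well-spread half. However, we will see that the coins of the policy usually keep a unit idle with constant probability, even given all past types. In a small fraction of the periods we sample the late requests many times on the surviving units. As in~\cite{STW25b}, the slack of the early requests pays for this.

\paragraph{The policy.} Let $\eta=10^{-7}$, $a_0=10^{-3}$ and $c=0.5+\eta/25$. Call $(t,k,e)$ \emph{late} if $y_{t,k,e}>1-2\eta$, and \emph{early} otherwise. Each period is independently declared \emph{repeated} with probability $\eta$ and \emph{ordinary} otherwise.

Condition on the whole sequence of types, and view these two outcomes as two types with separate copies of $O_{t,k_t}$. This is an instance with independent types. We run $\round$ on it with the following targets for $o\in O_{t,k_t}(e)$:
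\[
q_o~:=~\alpha_{t,k_t,e}\,x_o\cdot
\begin{cases}
1&\text{in an ordinary period},\\[2pt]
\dfrac{0.75\cdot\one[(t,k_t,e)\text{ is late}]}{\max\{a_{t,e},a_0\}}&\text{in a repeated period}.
\end{cases}
\]
The constants $\alpha_{t,k,e}\in[0,1]$ are fixed below. The number $a_{t,e}$ is the idle probability given the types. It is computed from $k_1,\ldots,k_{t-1}$ by \eqref{eq:rec}, so the policy is online.

Let $\bar q_o$ be the target averaged over the two kinds of period. Then $\bar q_o\le x_o$ for early triples and $\bar q_o\le1.0001\,x_o$ for late ones. By \eqref{eq:mass}, the targets are admissible. Given $k_t=k$, unit $e$ departs via a copy of $o\in O_{t,k}(e)$ with probability $\alpha_{t,k,e}\Gamma_{t,k,e}\,x_o$, where
\[
\Gamma_{t,k,e}~:=~\E\Big[(1-\eta)\,a_{t,e}+0.75\,\eta\cdot\one[(t,k,e)\text{ is late}]\cdot\min\{1,a_{t,e}/a_0\}~\Big|~k_t=k\Big].
\]

\begin{Claim}
\label{clm:gamma}
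If $\alpha\Gamma\le c$ for all triples in periods before $t$, then $\Gamma_{t,k,e}\ge c$ for all $k$ and $e$.
\end{Claim}
\begin{proof}
The hypothesis and the Markov property give
\begin{equation}
\E[a_{\tau,e}\mid k_\tau=k]~\ge~1-c\,y_{\tau,k,e}\qquad\text{for all }\tau\le t\text{ and all }k. \label{eq:meanidle}
\end{equation}
If $(t,k,e)$ is early, then $\Gamma_{t,k,e}\ge(1-\eta)(1-c+2c\eta)\ge(1-\eta)(0.5+0.96\eta)\ge c$.

Suppose it is late. For $\tau<t$, let $h_\tau:=\sum_{o\in O_{\tau,k_\tau}(e)}\bar q_o\pr[D_o>t-\tau]$. We first check that $h_\tau\le c$. If $(\tau,k_\tau,e)$ is late, then $h_\tau\le3\eta$ by \eqref{eq:mass}. If it is early, write $\alpha$ and $y$ for its parameters. The hypothesis and \eqref{eq:meanidle} give $\alpha(1-\eta)\le c/(1-cy)$, so $h_\tau\le c(1-y)/(1-cy)\le c$.

Next let $u_\tau:=1-\sum_{\tau'<\tau}a_{\tau',e}h_{\tau'}$. By \eqref{eq:rec}, $u_\tau\ge a_{\tau,e}$ for $\tau\le t$, with equality at $\tau=t$. Hence $u_{\tau+1}\ge(1-h_\tau)u_\tau$, and $a_{t,e}\ge\prod_{\tau<t}(1-h_\tau)$. Since $-\ln(1-h)\le1.4h$ on $[0,c]$,
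\[
\E[-\ln a_{t,e}\mid k_t=k]~\le~1.4\sum_{\tau<t}\E[h_\tau\mid k_t=k]~\le~1.4\cdot1.0001\cdot y_{t,k,e}~\le~1.41 .
\]
Markov's inequality gives $\pr[a_{t,e}<a_0\mid k_t=k]\le1.41/\ln1000<0.21$. Therefore
\[
\Gamma_{t,k,e}~\ge~(1-\eta)(1-c)+0.75\cdot0.79\,\eta~\ge~0.5+0.05\,\eta~\ge~c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
We fix the constants $\alpha$ in advance, in order of $t$. Let $\delta=10^{-10}$. Estimate $\Gamma_{t,k,e}$ by sampling past types from the time-reversed process started at $k_t=k$. By Hoeffding's inequality, polynomially many samples ensure that, with probability $1-\delta$, every estimate $\hat\Gamma$ is within $\delta$ of its $\Gamma$. Set $\alpha=\min\{1,c/(\hat\Gamma+\delta)\}$. If all estimates are accurate, induction with Claim~\ref{clm:gamma} gives $c-2\delta\le\alpha\Gamma\le c$ for every triple.

It remains to bound the departures that are not sales. Condition on the types. An ordinary period has $q\le x$, and thus no overload. In a repeated period, a load has the form $\Lambda=\sum_ew_eZ_{t,e}$. Here $\sum_ea_{t,e}w_e\le0.75$ by \eqref{eq:load}. Only late units contribute, so the online constraint gives $w_e\le2\eta/a_0=2\cdot10^{-4}$. Use Lemma~\ref{lma:decouple} with $c_e=500w_e$, and the bound $\exp(v)-1\le1.11v$ on $[0,0.2]$:
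\[
\pr[\Lambda>1]~\le~\exp\Big(-500+\frac12\sum_ea_{t,e}\big(\exp(1000w_e)-1\big)\Big)~\le~\exp(-83).
\]
All targets are at most $10^3x_o$. By \eqref{eq:sold}, option $o$ is thus sold with probability at least $(c-2\delta-10^{-30})\,p_ox_o$ when the estimates are accurate. Finally, $(1-\delta)(c-2\delta-10^{-30})>0.5+10^{-9}$.
\end{proof}

\section{Hard Instances for Nested Logit Customers}
\label{sec:hard}

In this section we show that the ratio $0.5$ of~\cite{RST20} is optimal for nested logit.

\begin{Theorem}
\label{thm:hard}
Fix $\delta\in(0,0.5)$. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time policy earns a $0.5+\delta$ fraction of the optimal online revenue on all instances with nested logit customers. This holds even with one type per period, one nest, one non-reusable unit per product, and $O_\delta(1)$ products of positive weight per customer.
\end{Theorem}

A Label Cover instance is a biregular bipartite graph on $U\cup W$, with a map $\pi_{uw}:\Sigma\to\Sigma'$ for each edge. A labeling gives each $u\in U$ a label in $\Sigma$ and each $w\in W$ a label in $\Sigma'$. It satisfies the edge $uw$ if $\pi_{uw}$ maps the label of $u$ to the label of $w$.

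\begin{Lemma}[\cite{ALMSS98,Raz98}; see~\cite{Fei98} for regularity]
\label{lma:lc}
For every $\zeta>0$ there are finite alphabets $\Sigma,\Sigma'$ for which it is $\mathsf{NP}$-hard to distinguish \emph{yes} instances, where some labeling satisfies all edges, from \emph{no} instances, where every labeling satisfies at most a $\zeta$ fraction of them.
\end{Lemma}

The agreement test below follows Feige's reduction for set cover~\cite{Fei98}. Geometrically spaced prices were used for the hardness of one-period assortment problems in~\cite{AFLS18}.

\paragraph{Parameters and products.} Choose $\epsilon\le\delta/6$ such that $d=1/\epsilon$ is an integer, and apply Lemma~\ref{lma:lc} with $\zeta=\epsilon^9$. Set
\[
\gamma=1-\epsilon,\qquad M=|\Sigma|^d,\qquad N=Md^2,\qquad C=d(MN)^2,\qquad \beta=(dMN)^d .
\]
These are constants, and $M(N/\beta)^{\epsilon}\le\epsilon$. The products are the triples $(u,\xi,j)\in U\times[d]^\Sigma\times[C]$. Let $m$ be their number and $\mu$ the uniform measure on them. The \emph{block} of $u$ consists of the products with first coordinate $u$. For $\sigma\in\Sigma$, let $H_{u,\sigma}$ be the set of products in this block with $\xi_\sigma=1$.

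\paragraph{Deterministic customers.} The first $m$ customers correspond to the products. Each gives weight $1$ to her own product and $0$ to the rest, has $v_0=\epsilon$, and pays $1/m$. If shown her product, she buys it with probability $1/(1+\epsilon)$.

\paragraph{Free customers.} Consider the following random experiment.
\begin{enumerate}
\item Pick $w\in W$ uniformly, and pick $d$ neighbors $u_1,\ldots,u_d$ of $w$ uniformly and independently. Call $(\sigma_1,\ldots,\sigma_d)\in\Sigma^d$ \emph{consistent} if all the labels $\pi_{u_lw}(\sigma_l)$ are equal.
\item For each consistent tuple, draw a \emph{group} of $N$ products independently. Each draw picks $l\in[d]$ uniformly, and then a uniform product of $H_{u_l,\sigma_l}$.
\end{enumerate}
Number the at most $M$ groups as $B_1,B_2,\ldots$. The set $\Omega$ of outcomes has polynomial size. An outcome is \emph{proper} if all the products drawn are distinct. Their third coordinates are independent and uniform, so this has probability at least $1-(MN)^2/C=1-\epsilon$.

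After the deterministic customers, there is one customer for each proper outcome $\omega$. Her no-purchase weight is $v_0=d\,|\Omega|M\beta^M$. A product in $B_g$ has weight $\beta^g/N$ and price $\pr[\omega]\,v_0\,\beta^{-\gamma g}$. All other products have weight $0$.

\begin{Claim}
\label{clm:free}
The customer for $\omega$ buys with probability at most $\epsilon/|\Omega|$ from any offer. Offering exactly one full group earns at least $(1-\epsilon)\pr[\omega]$. Any offer $S$ earns at most
\[
\pr[\omega]\cdot\Big(\max_g\frac{|S\cap B_g|}{N}+2\epsilon\Big).
\]
\end{Claim}
\begin{proof}
Let $f_g=|S\cap B_g|/N$, so the total weight is $V=\sum_gf_g\beta^g\le M\beta^M$. We may assume $V>0$. The purchase probability is at most $V^\gamma/v_0\le\epsilon/|\Omega|$. The expected revenue is
\[
\pr[\omega]\cdot\frac{v_0}{v_0+V^\gamma}\cdot\sum_gf_g\Big(\frac{\beta^g}{V}\Big)^{\epsilon}.
\]
The middle factor lies in $[1-\epsilon,1]$, and the sum equals $1$ when $S$ is one full group. In general, let $h$ be the largest index with $f_h>0$. Then $V\ge f_h\beta^h\ge\beta^h/N$. So term $h$ is at most $f_h^{1-\epsilon}\le f_h+\epsilon$, by the weighted AM--GM inequality. The earlier terms add up to at most $M(N/\beta)^\epsilon\le\epsilon$.
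\end{proof}

For a set $R$ of products, define
\[
\Psi(R)~:=~1-\mu(R)+\E_\omega\Big[\max_g\frac{|R\cap B_g|}{N}\Big]+2\epsilon~\le~3,
\]
where draws are counted with multiplicity and an empty maximum is $0$. If $R$ is the random set that a policy leaves for the free customers, Claim~\ref{clm:free} bounds its expected revenue by $\E[\Psi(R)]$.

\begin{Claim}
\label{clm:yes}
In a yes instance, some online policy earns at least $2-5\epsilon$.
\end{Claim}
\begin{proof}
Let $\sigma(\cdot)$ be a labeling that satisfies all edges. Reserve the set $\bigcup_uH_{u,\sigma(u)}$, which has measure $\epsilon$. Offer every other product to its deterministic customer, earning $(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$. For each free customer, the tuple $(\sigma(u_1),\ldots,\sigma(u_d))$ is consistent and its group is reserved. Offer that group if no free customer has bought so far, which has probability at least $1-\epsilon$. By Claim~\ref{clm:free}, the free customers contribute at least $(1-\epsilon)^2\,\pr[\omega\text{ is proper}]\ge1-3\epsilon$.
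\end{proof}

\begin{Claim}
\label{clm:no}
In a no instance, $\Psi(R)\le1+6\epsilon$ for every set $R$.
\end{Claim}
\begin{proof}
Let $\mu_u$ be the density of $R$ in the block of $u$, and let
\[
I_u:=\{\sigma\in\Sigma:\ \mu(R\mid H_{u,\sigma})>\mu_u+\epsilon\}.
\]
The functions $(\one_{H_{u,\sigma}}-\epsilon)/\sqrt{\epsilon(1-\epsilon)}$, for $\sigma\in\Sigma$, are orthonormal under the uniform measure on the block. For $\sigma\in I_u$, the inner product with $\one_R$ exceeds $\epsilon^{3/2}$. Bessel's inequality gives $|I_u|\le\epsilon^{-3}$.

For $l\ne l'$, let $\rho$ be the probability that $\pi_{u_lw}(I_{u_l})$ and $\pi_{u_{l'}w}(I_{u_{l'}})$ intersect. Label each $u$ by a uniform element of $I_u$. Independently, let each $w$ pick a uniform neighbor $u'$ and take the projection of a uniform element of $I_{u'}$. Use arbitrary labels when a list is empty. In expectation, this labeling satisfies at least a $\rho\epsilon^6$ fraction of the edges. Hence $\rho\le\zeta\epsilon^{-6}=\epsilon^3$.

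So, with probability at least $1-d^2\epsilon^3=1-\epsilon$, the $d$ projected lists are pairwise disjoint. In that case every consistent tuple has $\sigma_l\in I_{u_l}$ for at most one $l$, and therefore
\[
\frac1d\sum_l\mu(R\mid H_{u_l,\sigma_l})~\le~\frac1d\sum_l\mu_{u_l}+\epsilon+\frac1d .
\]
By biregularity, each $u_l$ is uniform in $U$. Thus the maximum of the left side over consistent tuples has expectation at most $\mu(R)+3\epsilon$.

Given the first step of the experiment, that left side is the mean of $|R\cap B_g|/N$ for the group $B_g$ of the tuple. The variance is at most $1/N$. So the largest deviation from the mean, over all groups, has expectation at most $\sqrt{M/N}=\epsilon$. We conclude that $\E_\omega[\max_g|R\cap B_g|/N]\le\mu(R)+4\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose such a policy exists. Build the instance above, and simulate the policy on the deterministic customers. Let $R$ be the set of unsold products, and accept if $\Psi(R)>1+6\epsilon$. All of this takes polynomial time. By Claim~\ref{clm:no}, we never accept a no instance. In a yes instance, Claim~\ref{clm:yes} gives
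\[
\E[\Psi(R)]~\ge~(0.5+\delta)(2-5\epsilon)~\ge~1+7\epsilon .
\]
Since $\Psi\le3$, we accept with probability at least $\epsilon/3$. Repeating the simulation gives $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\begin{thebibliography}{BDPSW25}
\small
\bibitem[AFLS18]{AFLS18} A. Aouad, V. Farias, R. Levi, and D. Segev. The approximability of assortment optimization under ranking preferences. \emph{Operations Research}, 2018.
\bibitem[Ala14]{Ala14} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 2014.
\bibitem[ALMSS98]{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 1998.
\bibitem[ANN26]{ANN26} M. R. Aminian, R. Niazadeh, and P. Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532, 2026.
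\bibitem[BDL22]{BDL22} M. Braverman, M. Derakhshan, and A. Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. In \emph{EC}, 2022.
\bibitem[BDPSW25]{BDPSW25} M. Braverman, M. Derakhshan, T. Pollner, A. Saberi, and D. Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. In \emph{SODA}, 2025.
\bibitem[BGG16]{BGG16} J. Blanchet, G. Gallego, and V. Goyal. A Markov chain approximation to choice modeling. \emph{Operations Research}, 2016.
\bibitem[BKPS24]{BKPS24} A. Braun, T. Kesselheim, T. Pollner, and A. Saberi. Approximating optimum online for capacitated resource allocation. In \emph{EC}, 2024.
\bibitem[BM22]{BM22} J. Baek and W. Ma. Bifurcating constraints to improve approximation ratios for network revenue management with reusable resources. \emph{Operations Research}, 2022.
\bibitem[DGT14]{DGT14} J. Davis, G. Gallego, and H. Topaloglu. Assortment optimization under variants of the nested logit model. \emph{Operations Research}, 2014.
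\bibitem[DSSX21]{DSSX21} J. Dickerson, K. Sankararaman, A. Srinivasan, and P. Xu. Allocation problems in ride-sharing platforms: Online matching with offline reusable resources. \emph{ACM Transactions on Economics and Computation}, 2021.
\bibitem[DST19]{DST19} J. Dong, A. S. Simsek, and H. Topaloglu. Pricing problems under the Markov chain choice model. \emph{Production and Operations Management}, 2019.
\bibitem[Fei98]{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 1998.
\bibitem[Fin92]{Fin92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 1992.
\bibitem[FNS24]{FNS24} Y. Feng, R. Niazadeh, and A. Saberi. Near-optimal Bayesian online assortment of reusable resources. \emph{Operations Research}, 2024.
\bibitem[FT17]{FT17} J. Feldman and H. Topaloglu. Revenue management under the Markov chain choice model. \emph{Operations Research}, 2017.
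\bibitem[FT26]{FT26} M. Fadin and H. Topaloglu. Killing the case for randomization in dynamic assortment optimization. arXiv:2607.00328, 2026.
\bibitem[GLTW15]{GLTW15} G. Gallego, A. Li, V.-A. Truong, and X. Wang. Online resource allocation with customer choice. Preprint, 2015.
\bibitem[Jia23]{Jia23} J. Jiang. Constant approximation for network revenue management with Markovian-correlated customer arrivals. Preprint, 2023.
\bibitem[MRST20]{MRST20} Y. Ma, P. Rusmevichientong, M. Sumida, and H. Topaloglu. An approximation algorithm for network revenue management under nonstationary arrivals. \emph{Operations Research}, 2020.
\bibitem[MSZ21]{MSZ21} W. Ma, D. Simchi-Levi, and J. Zhao. Dynamic pricing (and assortment) under a static calendar. \emph{Management Science}, 2021.
\bibitem[PPSW24]{PPSW24} C. Papadimitriou, T. Pollner, A. Saberi, and D. Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. \emph{Mathematics of Operations Research}, 2024.
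\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 1998.
\bibitem[RST20]{RST20} P. Rusmevichientong, M. Sumida, and H. Topaloglu. Dynamic assortment optimization for reusable products with random usage durations. \emph{Management Science}, 2020.
\bibitem[STW25a]{STW25a} E. Sun, Z. G. Tang, and Y. Wang. Online stochastic matching with unknown arrival order: Beating $0.5$ against the online optimum. In \emph{STOC}, 2025.
\bibitem[STW25b]{STW25b} E. Sun, Z. G. Tang, and Y. Wang. Combinatorial philosopher inequalities. arXiv:2510.10039, 2025.
\bibitem[TT22]{TT22} A. Torrico and A. Toriello. Dynamic relaxations for online bipartite matching. \emph{INFORMS Journal on Computing}, 2022.
\bibitem[ZA09]{ZA09} D. Zhang and D. Adelman. An approximate dynamic programming approach to network revenue management with customer choice. \emph{Transportation Science}, 2009.
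\end{thebibliography}

\appendix

\section{Omitted Proofs in Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lma:sales}]
For $s\ge0$, let $S_i=\sum_{o:i(o)=i}s_o$, and define the row vector $n=\nu-S(G-I)$. It is the unique solution of
\begin{equation}
n=\lambda+(n-S)P. \label{eq:flow}
\end{equation}
By the definition of $L$,
\begin{equation}
(Ls)_i\le1\quad\Longleftrightarrow\quad\sum_{o:i(o)=i}s_o/\theta_o\le n_i. \label{eq:equiv}
\end{equation}

(a) It suffices to consider a deterministic offer. The expected numbers of visits satisfy \eqref{eq:flow}, so they equal $n$. The sum in \eqref{eq:equiv} is $n_i$ if an option is offered at $i$, and $0$ otherwise.

(b) We first show that all loads are at most $1$. Let $A=\{i:S_i>0\}$, let $B$ be its complement, and let $z=n-S$. By \eqref{eq:equiv} and $\theta_o\le1$, we have $z_A\ge0$. Since $z_B=n_B$, equation \eqref{eq:flow} gives
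\[
n_B=(\lambda_B+z_AP_{AB})(I-P_{BB})^{-1}\ge0 .
\]
This is \eqref{eq:equiv} for the products in $B$. So $s$ lies in $\mathcal{P}=\{s\ge0:Ls\le\one\}$, which is bounded because $L_{i(o),o}\ge1$.

Next we show that each vertex of $\mathcal P$ is the sales vector of an offer. Introduce slack variables $u_i\ge0$ with $n_i=u_i+\sum_{o:i(o)=i}s_o/\theta_o$. Then $\mathcal P$ is affinely isomorphic to the set of $(s,u)\ge0$ with
\[
u_i+\sum_{o:i(o)=i}\frac{s_o}{\theta_o}~=~\lambda_i+\sum_jP_{ji}\Big(u_j+\sum_{o:i(o)=j}\Big(\frac1{\theta_o}-1\Big)s_o\Big)\qquad\text{for all }i .
\]
At a vertex, the columns of the positive variables are linearly independent. If $n_i=0$, every term on both sides of row $i$ vanishes, so these columns are zero in that row. The number of positive variables is thus at most the number of products with $n_i>0$. Each such product has at least one positive variable of its own, and hence exactly one.

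Offer the options with $s_o>0$. There is at most one per product, and each satisfies $s_o=\theta_on_{i(o)}$. After this substitution, \eqref{eq:flow} is the linear system for the expected visits under that offer. The system has a unique solution, since its transition matrix is entrywise at most $P$. So $s$ is the sales vector of the offer.

Finally, $\mathcal P$ is given explicitly, so any of its points can be written as a convex combination of vertices in polynomial time. By nonnegativity, these vertices are supported within the support of the point.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:main}}
\label{app:numeric}

\begin{proof}[Proof of Lemma~\ref{lma:numeric}]
Put $z=b\ell$. The function $a\mapsto a(\exp(300z/a)-1)$ is non-increasing, so we may take $a=0.488+z$. Let $v=300z/a$, which increases with $z$. We must show that $\ln(1-a+a\exp(v))\le287z/b$.

If $z\le0.005$, Hoeffding's lemma bounds the left side by
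\[
av+\frac{v^2}{8}~=~300z\Big(1+\frac{300z}{8a^2}\Big)~\le~537z~\le~\frac{287z}{b}.
\]
For larger $z$, write the left side minus the right side as $F_1+F_2$, where
\[
F_1=\ln\big(a+(1-a)\exp(-v)\big)\le0,\qquad F_2=\frac zb\Big(13+\frac{300\,(0.024-z)}{a}\Big).
\]
\begin{itemize}
\item If $0.005\le z\le0.024$, then $v\ge3$ and $a\le0.512$, so $F_1\le\ln0.5364<-0.62$. Also $300/a\le615$, so
\[
F_2\le\frac{z(27.76-615z)}{b}\le\frac{27.76^2}{4\cdot615\,b}<0.62 .
\]
\item If $0.024\le z\le0.05$, then $v\ge14$ and $a\le0.538$, so $F_1\le\ln0.5381<-0.615$. Also $300/a\ge557$, so
\[
F_2\le\frac{z(26.368-557z)}{b}\le\frac{26.368^2}{4\cdot557\,b}<0.615 .
\]
\item If $z\ge0.05$, then $300(z-0.024)/a\ge300\cdot0.026/0.538>13$, so $F_2\le0$.
\end{itemize}
In each case $F_1+F_2\le0$.
\end{proof}

\end{document}
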